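\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf The Coalescing Limit of Superprocesses with}

\medskip
\noindent{\LARGE\bf Dependent Spatial Motion: A Short Proof}

\bigskip\bigskip

\begin{quote}
{\bf Abstract.} Dawson, Li and Zhou (2004) proved by excursion
theory that a rescaled superprocess with dependent spatial motion
converges to a superprocess with coalescing spatial motion. A short
proof is given which uses no excursions. It\^o's formula, applied to
one explicit determinant, gives the convergence of the spatial
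motion, and an induction on moments transfers it to the
superprocess. The argument also constructs the limit, and it needs
no positive lower bound on the branching rate.

\medskip
{\it Mathematics Subject Classifications:} Primary 60J80; Secondary
60G57, 60F17

\medskip
{\it Key words:} superprocess, coalescing Brownian motions, scaling
limit, determinant, moments.
\end{quote}

\section{Introduction}

Many critical branching systems look like super Brownian motion on
large scales. A different limit can appear when all particles are
moved by the same random medium. The superprocess with dependent
spatial motion (SDSM) of Wang (1997, 1998) is a model of this kind.
Dawson, Li and Wang (2001) obtained super Brownian motion as its
scaling limit when the particles also have non-degenerate individual
noises. Without such noises they predicted a limit in which the
particles coalesce. Dawson, Li and Zhou (2004) constructed this
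superprocess with coalescing spatial motion (SCSM) and proved the
prediction in their Theorem~4.1.

Their proof first identifies the limit of the interacting Brownian
motions by compactness in path space and a martingale argument. It
then builds the SCSM from a coalescing flow and a Poisson measure of
Feller excursions. Finally it invokes the excursion representation
of the SDSM from Dawson and Li (2003) and couples the two Poisson
measures. In related work, Li, Wang and Xiong (2004) described a
coalescing scaling limit by a degenerate stochastic partial
differential equation, Zhou (2007) constructed the SCSM from
particle systems and the self-duality of coalescing Brownian
motions, and D\^oku (2008) treated immigration. For the convergence
of the spatial motions alone, see Dorogovtsev and Fomichov (2016),
Fomichov (2017) and their references.

The purpose of this note is to prove the limit theorem directly.
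Neither excursion representation is needed, nor any flow, time
change or coupling of Poisson measures, and the spatial motions are
compared only at a fixed time. From Dawson, Li and Zhou (2004) we
use definitions but no results. About the SDSM we quote only its
existence and uniqueness as a diffusion and the effect of rescaling
on its parameters.

Section 2 contains the key estimate. Warren (2007, Proposition~9)
expressed the distribution function of coalescing Brownian motions
as a determinant; see \'Sniady (2026) for another derivation. We use
that determinant as a test function for the {\it interacting}
motions. It solves the heat equation and its mixed second
derivatives vanish on the diagonals, so It\^o's formula leaves only
a small error. The boundary condition is the one singled out by
Dawson, Li and Zhou (2004, Section~2). The device of checking a
boundary condition by equal rows and then applying It\^o's formula
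was used by Warren (2007) for reflected Brownian motions.

In Section 3 we deduce the convergence of moments. The recursion
used there is due to Dawson, Li and Wang (2001), and the induction
follows the pattern of their Lemma~2.2, where the spatial motion is
held fixed. In Section 4 a standard tightness estimate and the
Markov property complete the proof.

\section{A determinant for interacting Brownian motions}

We write $C(E)$ for the bounded continuous functions on $E$,
$\|\cdot\|$ for the supremum norm, and $C^2(\R^m)$ for the functions
whose derivatives of orders $0,1,2$ belong to $C(\R^m)$. Let
$h\not\equiv0$ be continuously differentiable with $h,h'\in L^2(\R)$,
and put
\[
\rho(x)=\int_\R h(y-x)h(y)\,dy .
\]
Then $\rho$ is even and non-negative definite, vanishes at infinity,
and has $\rho(0)>0$. It belongs to $C^2(\R)$, since
$\rho''(x)=-\int h'(y-x)h'(y)\,dy$. Set
\[
\rho_\theta(x)=\rho(\theta x)\quad(1\le\theta<\infty),
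\qquad \rho_\infty=\rho(0)1_{\{0\}} .
\]

For $\theta<\infty$, a system of $m$ {\it interacting Brownian
motions} is the diffusion in $\R^m$ generated by
\[
G^\theta=\frac12\sum_{i,j=1}^m\rho_\theta(x_i-x_j)\,
\partial_i\partial_j .
\]
The coefficient matrix is non-negative definite with entries in
$C^2(\R^m)$. The closure of such an operator on $C_c^\infty(\R^m)$
generates a Feller semigroup on the continuous functions vanishing
at infinity; see Ethier and Kurtz (1986, Theorem~8.2.5). For
$\theta=\infty$ we take $m$ {\it coalescing Brownian motions} with
variance rate $\rho(0)$, which move independently until they meet
and together afterwards. In both cases $P^\theta_t$ denotes the
transition semigroup, whatever the value of $m$.

For every $1\le\theta\le\infty$ the coordinates of the system are
continuous martingales with
\begin{equation}\label{bracket}
d\<x_i,x_j\>(t)=\rho_\theta(x_i(t)-x_j(t))\,dt .
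\end{equation}
Thus each is a Brownian motion with variance rate $\rho(0)$. Two
coordinates that meet stay together also when $\theta<\infty$.
Indeed, $u=x_i-x_j$ satisfies $d\<u\>\le\|\rho_\theta''\|u^2dt$. If
$\tau$ is its first zero, then $k(t)=\E[u(t)^2;\tau\le t]$ satisfies
$k(t)\le\|\rho_\theta''\|\int_0^tk(s)\,ds$, so $k\equiv0$. Call
$x\in\R^m$ {\it ordered} if $x_1\le\dots\le x_m$. It follows that a
system started at an ordered point remains ordered.

Let $g_t$ and $N_t$ be the density and the distribution function of
the centered normal law with variance $\rho(0)t$, and let
$N_0=1_{[0,\infty)}$. Define
\[
D_t(x,z)=\det\big[N_t(z_j-x_i)-1_{\{i<j\}}\big]_{i,j=1}^m ,
\qquad
\omega_t(u)=\sup_v|g_t(v+u)-g_t(v)| .
\]
Inequalities between vectors are meant coordinatewise.

\begin{theorem}\label{det}
Let $1\le\theta\le\infty$ and $t>0$, and let $a,z\in\R^m$ be
ordered. The system started at $a$ satisfies
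\begin{equation}\label{key}
\big|\PP\{x(t)\le z\}-D_t(a,z)\big|
\le\binom m2 m!\,g_t(0)\int_0^t\|\rho_\theta\,\omega_s\|\,ds .
\end{equation}
\end{theorem}

\begin{proof}
For ordered $x$ we have
\begin{equation}\label{zero}
D_0(x,z)=1_{\{x\le z\}} .
\end{equation}
Indeed, if $x\le z$, the matrix is lower triangular with unit
diagonal. If $x_k>z_k$ for some $k$, all entries with $i\ge k\ge j$
vanish. The first $k$ columns are then supported by $k-1$ rows, so
they are linearly dependent.

For $s>0$, the entries of row $i$ depend only on $(s,x_i)$ and solve
the heat equation. Hence
$\partial_sD_s=\frac12\rho(0)\sum_i\partial_i^2D_s$. For $i\ne j$,
the derivative $\partial_i\partial_jD_s$ is the determinant in which
rows $i$ and $j$ are replaced by $(g_s(z_k-x_i))_k$ and
$(g_s(z_k-x_j))_k$. Subtract row $i$ from row $j$ and expand along
row $i$. The entries of the other rows lie in $[-1,1]$, so
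\begin{equation}\label{mixed}
|\partial_i\partial_jD_s(x,z)|
\le(m-1)!\,\omega_s(x_i-x_j)\sum_{k=1}^mg_s(z_k-x_i).
\end{equation}
By \eqref{bracket} and It\^o's formula, for $r<t$,
\[
\E D_{t-r}(x(r),z)-D_t(a,z)
=\sum_{i<j}\int_0^r\E\big[\rho_\theta(x_i(s)-x_j(s))\,
\partial_i\partial_jD_{t-s}(x(s),z)\big]\,ds .
\]
Since $\E g_{t-s}(z_k-x_i(s))=g_t(z_k-a_i)\le g_t(0)$, it follows
from \eqref{mixed} that this difference is bounded in absolute value
by the right side of \eqref{key}. Now let $r\uparrow t$. Almost
surely $x_i(t)\ne z_j$ for all $i,j$, so
$D_{t-r}(x(r),z)\to D_0(x(t),z)$ boundedly. As $x(t)$ is ordered,
\eqref{zero} finishes the proof.
\end{proof}

\begin{corollary}\label{motion}
If $\theta_n\to\infty$, $a_n\to a$ in $\R^m$ and $t>0$, then
$P_t^{\theta_n}(a_n,\cdot)\to P_t^\infty(a,\cdot)$ weakly.
\end{corollary}

\begin{proof}
For $\theta=\infty$ the right side of \eqref{key} is zero, which
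recovers Warren's formula. As $\theta\to\infty$,
\[
\|\rho_\theta\,\omega_s\|=\sup_u|\rho(u)|\,\omega_s(u/\theta)\to0,
\]
because $\rho$ vanishes at infinity and $g_s$ is bounded and
uniformly continuous. This quantity is at most $\rho(0)g_s(0)$,
which is integrable on $(0,t)$. So the right side of \eqref{key}
tends to zero.

After splitting into finitely many subsequences and relabelling the
coordinates, we may assume that all $a_n$, and hence $a$, are
ordered. Since $D_t(a_n,z)\to D_t(a,z)$, the distribution functions
converge at every ordered $z$. For general $z$, the vector $z'$ with
$z_i'=\min_{j\ge i}z_j$ is ordered, and $x\le z$ is equivalent to
$x\le z'$ when $x$ is ordered. Hence they converge everywhere.
\end{proof}

\section{Moments of the superprocesses}

Let $M(\R)$ be the space of finite measures on $\R$ with the weak
topology, and write $\<f,\mu\>=\int f\,d\mu$. Let $\sigma\in C(\R)$
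be non-negative, with $\sigma(x)\to\sigma_\partial$ as
$|x|\to\infty$. Put $\sigma_\theta(x)=\sigma(\theta x)$ for
$\theta<\infty$, and $\sigma_\infty\equiv\sigma_\partial$. For a
bounded Borel function $f$ on $\R^m$ let
\[
\Phi^\theta f(x_1,\dots,x_{m-1})
=\sigma_\theta(x_{m-1})\sum_{i<j}
f(x_1,\dots,x_{m-1},\dots,x_{m-1},\dots,x_{m-2}).
\]
Here $x_{m-1}$ fills places $i$ and $j$, and $x_1,\dots,x_{m-2}$
fill the other places in order. Terms containing $\Phi^\theta$ are
absent when $m=1$. For $1\le\theta\le\infty$ define, by recursion on
$m$,
\begin{equation}\label{rec}
V_t^\theta(\mu,f)=\<P_t^\theta f,\mu^m\>
+\int_0^tV^\theta_{t-s}(\mu,\Phi^\theta P_s^\theta f)\,ds .
\end{equation}
Since $\|\Phi^\theta f\|\le\binom m2\|\sigma\|\|f\|$ and
$\binom m2(m-1)!/m\le m!$, induction gives
\begin{equation}\label{bound}
|V_t^\theta(\mu,f)|\le m!\,\|f\|\,\big(\<1,\mu\>+\|\sigma\|t\big)^m .
\end{equation}

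An {\it SCSM} with speed $\rho(0)$ and branching rate
$\sigma_\partial$ is a Markov process in $M(\R)$ whose transition
semigroup satisfies
\begin{equation}\label{scsm}
\int\<f,\eta^m\>\,Q_t(\mu,d\eta)=V_t^\infty(\mu,f),
\qquad m\ge1,\ f\in C(\R^m).
\end{equation}
This is definition (3.16) of Dawson, Li and Zhou (2004). There the
right side is written as an expectation for a function-valued
process which moves by $P_t^\infty$, applies each term of
$\Phi^\infty$ at rate one, and is weighted by the exponential of its
integrated jump rate. The weight cancels the probability of not
jumping, so conditioning on the first jump gives \eqref{rec}. We do
not assume that $(Q_t)$ exists or is unique; both facts are proved
in Section 4.

For $\theta<\infty$, the {\it SDSM} with parameters
$(\rho_\theta,\sigma_\theta)$ is the diffusion in $M(\R)$ that
solves the martingale problem for
\begin{align*}
\mathscr L^\theta F(\mu)
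&=\frac{\rho(0)}2\int\frac{d^2}{dx^2}
\frac{\delta F(\mu)}{\delta\mu(x)}\,\mu(dx)
+\frac12\int\sigma_\theta(x)
\frac{\delta^2F(\mu)}{\delta\mu(x)^2}\,\mu(dx)\\
&\quad+\frac12\iint\rho_\theta(x-y)\frac{d^2}{dx\,dy}
\frac{\delta^2F(\mu)}{\delta\mu(x)\delta\mu(y)}\,\mu(dx)\mu(dy).
\end{align*}
It exists and is unique in law for every initial state; see Dawson,
Li and Wang (2001, Theorems~2.2 and~5.2). The only test functions we
need are $F(\mu)=\<f,\mu^m\>$ with $f\in C^2(\R^m)$, for which
\begin{equation}\label{gen}
\mathscr L^\theta F(\mu)
=\<G^\theta f,\mu^m\>+\<\Phi^\theta f,\mu^{m-1}\>.
\end{equation}
The next lemma is Theorem~2.1 and formula (2.7) of the same paper.
We include a proof for completeness.

\begin{lemma}\label{mom}
The SDSM with parameters $(\rho_\theta,\sigma_\theta)$ and $X_0=\mu$
satisfies $\E\<f,X_t^m\>=V_t^\theta(\mu,f)$ for all bounded Borel
$f$ on $\R^m$.
\end{lemma}

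\begin{proof}
Put $U_t(f)=\E\<f,X_t^m\>$. Taking $f=1$ in \eqref{gen} shows
inductively that all moments of $\<1,X_t\>$ are locally bounded in
$t$. Hence $U_t(f)$ is continuous in $t$ for $f\in C(\R^m)$. The
identity
\[
U_t(f)=U_0(f)+\int_0^t[U_s(G^\theta f)+U_s(\Phi^\theta f)]\,ds
\]
holds for $f\in C_c^\infty(\R^m)$, and by closure on the whole
domain of the generator of $P^\theta_t$. For $f$ in that domain we
therefore have
$\frac d{ds}U_{t-s}(P^\theta_sf)=-U_{t-s}(\Phi^\theta P^\theta_sf)$.
Integration over $[0,t]$ gives \eqref{rec} with $U$ in place of $V$.
Both sides are integrals of $f$ against finite measures, so this
holds for all bounded Borel $f$. Induction on $m$ gives the result.
\end{proof}

We shall use the extended continuous mapping theorem in the
following form. It is trivial if $\lambda=0$, and otherwise follows
by normalization, Skorokhod's representation and bounded
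convergence.

\begin{itemize}
\item[(3.A)] Let $\lambda_n\to\lambda$ weakly, as finite measures on
a Polish space, and let $F_n,F$ be uniformly bounded Borel
functions. Suppose that, for $\lambda$-almost every $x$, we have
$F_n(x_n)\to F(x)$ whenever $x_n\to x$. Then
$\<F_n,\lambda_n\>\to\<F,\lambda\>$.
\end{itemize}

\begin{theorem}\label{momconv}
If $\theta_n\to\infty$ and $\mu_n\to\mu$ in $M(\R)$, then
$V_t^{\theta_n}(\mu_n,f)\to V_t^\infty(\mu,f)$ for all $t>0$,
$m\ge1$ and $f\in C(\R^m)$.
\end{theorem}

\begin{proof}
For uniformly bounded Borel functions, write $f_n\rightsquigarrow f$
if $f_n(x_n)\to f(x)$ whenever $x_n\to x$ and no coordinate of $x$
is zero. We show by induction on $m$ that $f_n\rightsquigarrow f$
implies $V_t^{\theta_n}(\mu_n,f_n)\to V_t^\infty(\mu,f)$ for all
$t>0$.

For $s>0$ the law $P_s^\infty(a,\cdot)$ has non-degenerate normal
marginals, so it does not charge the set of points with a zero
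coordinate. By Corollary~\ref{motion} and (3.A),
\begin{equation}\label{cc}
P_s^{\theta_n}f_n(a_n)\to P_s^\infty f(a)
\quad\text{whenever } a_n\to a,
\end{equation}
with no restriction on $a$. Since $\mu_n^m\to\mu^m$, (3.A) now gives
the convergence of the first term in \eqref{rec}. This settles
$m=1$. For $m\ge2$, note that $\sigma_{\theta_n}(y_n)\to
\sigma_\partial$ when $y_n\to y\ne0$. Thus \eqref{cc} yields
$\Phi^{\theta_n}P_s^{\theta_n}f_n\rightsquigarrow
\Phi^\infty P_s^\infty f$. By the induction hypothesis the integrand
in \eqref{rec} converges for $0<s<t$, and by \eqref{bound} it does
so boundedly.
\end{proof}

\section{Convergence of the rescaled superprocesses}

We keep the assumptions on $\rho$ and $\sigma$ made in Sections 2
and 3. Let $K_\theta\mu(B)=\mu(\theta B)$. For $1\le\theta<\infty$
let $X^{(\theta)}$ be an SDSM with parameters $(\rho,\sigma)$ and a
deterministic initial state, and put
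\[
X_t^\theta=\theta^{-2}K_\theta X^{(\theta)}_{\theta^2t}.
\]
A change of variables in the generator shows that $X^\theta$ is an
SDSM with parameters $(\rho_\theta,\sigma_\theta)$; see Dawson, Li
and Wang (2001, Lemma~6.1).

\begin{lemma}\label{tight}
Let $X^n$ be an SDSM with parameters
$(\rho_{\theta_n},\sigma_{\theta_n})$ and initial state $\mu_n$. If
$\mu_n$ converges in $M(\R)$, then $\{X^n\}$ is tight in
$C([0,\infty),M(\R))$.
\end{lemma}

\begin{proof}
By Jakubowski's criterion, in the form given by Perkins (2002,
Theorem~II.4.1), it is enough to check that
\begin{itemize}
\item[(i)] $\{\<\phi,X^n\>\}$ is tight in $C([0,\infty),\R)$ for
every $\phi\in C^2(\R)$;
\item[(ii)] $\sup_n\PP\{\sup_{t\le T}X_t^n([-R,R]^c)>\varepsilon\}
\to0$ as $R\to\infty$, for all $T,\varepsilon>0$.
\end{itemize}
Apply \eqref{gen} to $\phi$ and $\phi\otimes\phi$. It shows that
\begin{equation}\label{mart}
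\<\phi,X_t^n\>-\frac{\rho(0)}2\int_0^t\<\phi'',X_s^n\>\,ds
\end{equation}
is a continuous martingale whose quadratic variation has density at
most
\[
\|\sigma\|\|\phi\|^2\<1,X_t^n\>+\rho(0)\|\phi'\|^2\<1,X_t^n\>^2 .
\]
By Lemma~\ref{mom}, \eqref{bound} and the Burkholder--Davis--Gundy
inequality,
\[
\E|\<\phi,X_t^n\>-\<\phi,X_s^n\>|^4\le C|t-s|^2,\qquad s,t\le T,
\]
with $C$ independent of $n$. Kolmogorov's criterion gives (i).

For (ii), choose $\phi\in C^2(\R)$ with $0\le\phi\le1$, equal to $0$
on $[-\frac12,\frac12]$ and to $1$ off $[-1,1]$. Use \eqref{mart}
for $\phi_R=\phi(\cdot/R)$, stopped when $\<\phi_R,X_t^n\>$ first
enters $[\varepsilon,\infty)$. Since $\E\<1,X_s^n\>=\<1,\mu_n\>$,
\[
\varepsilon\,\PP\Big\{\sup_{t\le T}\<\phi_R,X_t^n\>\ge
\varepsilon\Big\}
\le\<\phi_R,\mu_n\>+\frac{\rho(0)T\|\phi''\|}{2R^2}\<1,\mu_n\>.
\]
The measures $\mu_n$ are tight and have bounded masses, so the right
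side tends to zero uniformly in $n$ as $R\to\infty$.
\end{proof}

The following statement contains Theorem~4.1 of Dawson, Li and Zhou
(2004), where $\inf_x\sigma(x)>0$ is assumed in addition.

\begin{theorem}\label{main}
There is a unique transition semigroup satisfying \eqref{scsm}. If
$X_0^\theta\to\mu$ in $M(\R)$ as $\theta\to\infty$, then $X^\theta$
converges in distribution on $C([0,\infty),M(\R))$ to an SCSM
started at $\mu$, with speed $\rho(0)$ and branching rate
$\sigma_\partial$.
\end{theorem}

\begin{proof}
Fix any sequence $\theta_n\to\infty$, and let $Q_t^n$ be the
transition semigroup of $X^{\theta_n}$. Let $t>0$ and $\nu_n\to\nu$
in $M(\R)$. The laws $Q_t^n(\nu_n,\cdot)$ are tight by
Lemma~\ref{tight}. For $f\in C(\R^m)$, the function
$\eta\mapsto\<f,\eta^m\>$ is continuous, and its second moments
under these laws are bounded by Lemma~\ref{mom} and \eqref{bound}.
By uniform integrability and Theorem~\ref{momconv}, every limit
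point has the moments $V_t^\infty(\nu,f)$.

Only one law on $M(\R)$ has these moments. Indeed, for
$\phi\in C(\R)$, \eqref{bound} bounds the $m$th moment of
$\<\phi,\cdot\>$ by $m!\,c^m$ for some constant $c$. The moments
therefore determine the law of each $\<\phi,\cdot\>$, and hence the
Laplace functional. So \eqref{scsm} defines a unique probability
measure $Q_t(\nu,\cdot)$, and
\begin{equation}\label{kernel}
Q_t^n(\nu_n,\cdot)\to Q_t(\nu,\cdot)
\quad\text{weakly whenever }\nu_n\to\nu .
\end{equation}
As a limit of kernels, $Q_t$ is a kernel.

Let $0<t_1<\dots<t_k$ and $F_1,\dots,F_k\in C(M(\R))$. By the Markov
property,
\[
\E\prod_{i=1}^kF_i(X^{\theta_n}_{t_i})
=Q^n_{t_1}\Big(F_1\,Q^n_{t_2-t_1}\big(F_2\cdots
Q^n_{t_k-t_{k-1}}F_k\big)\Big)(X_0^{\theta_n}).
\]
Apply \eqref{kernel} and (3.A) $k$ times, beginning with the
innermost kernel. The right side converges to the same expression
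with $Q$ in place of $Q^n$, evaluated at $\mu$. Every $\mu\in M(\R)$
can occur here, so the case $k=2$, $F_1=1$ gives $Q_sQ_t=Q_{s+t}$.
By Lemma~\ref{tight}, $X^{\theta_n}$ thus converges in distribution
on $C([0,\infty),M(\R))$ to a continuous Markov process with
semigroup $(Q_t)$ and initial state $\mu$. This process is the SCSM,
and its law does not depend on the sequence $\theta_n$.
\end{proof}

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}

\item Dawson, D.A. and Li, Z. (2003). Construction of immigration
superprocesses with dependent spatial motion from one-dimensional
excursions. {\it Probab. Theory Related Fields} {\bf 127}, 37--61.

\item Dawson, D.A., Li, Z. and Wang, H. (2001). Superprocesses with
dependent spatial motion and general branching densities.
{\it Electron. J. Probab.} {\bf 6}, no.~25, 1--33.

\item Dawson, D.A., Li, Z. and Zhou, X. (2004). Superprocesses with
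coalescing Brownian spatial motion as large-scale limits.
{\it J. Theoret. Probab.} {\bf 17}, 673--692. Numbering as in
arXiv:math/0606621.

\item D\^oku, I. (2008). Limit theorems for rescaled immigration
superprocesses. {\it RIMS K\^oky\^uroku Bessatsu} {\bf B6}, 55--69.

\item Dorogovtsev, A.A. and Fomichov, V.V. (2016). The rate of weak
convergence of the $n$-point motions of Harris flows.
arXiv:1606.01485.

\item Ethier, S.N. and Kurtz, T.G. (1986). {\it Markov Processes:
Characterization and Convergence.} Wiley, New York.

\item Fomichov, V.V. (2017). A note on weak convergence of the
$n$-point motions of Harris flows. arXiv:1705.10240.

\item Li, Z., Wang, H. and Xiong, J. (2004). A degenerate stochastic
partial differential equation for superprocesses with singular
interaction. {\it Probab. Theory Related Fields} {\bf 130}, 1--17.

\item Perkins, E. (2002). Dawson--Watanabe superprocesses and
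measure-valued diffusions. In {\it Lectures on Probability Theory
and Statistics (Saint-Flour, 1999)}, Lecture Notes in Math.
{\bf 1781}. Springer, Berlin.

\item \'Sniady, P. (2026). Coalescing random walks via the
coalescence determinant. arXiv:2602.20043.

\item Wang, H. (1997). State classification for a class of
measure-valued branching diffusions in a Brownian medium.
{\it Probab. Theory Related Fields} {\bf 109}, 39--55.

\item Wang, H. (1998). A class of measure-valued branching
diffusions in a random medium. {\it Stochastic Anal. Appl.}
{\bf 16}, 753--786.

\item Warren, J. (2007). Dyson's Brownian motions, intertwining and
interlacing. {\it Electron. J. Probab.} {\bf 12}, 573--590.
Numbering as in arXiv:math/0509720.

\item Zhou, X. (2007). A superprocess involving both branching and
coalescing. {\it Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 43}, 599--618.

\end{list}

\end{document}
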